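\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SU}{\mathrm{SU}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Formality of $3$-Sasakian $7$-manifolds]{An elementary proof of the formality criterion for $3$-Sasakian $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez, Ivanov and Mu\~noz proved that a simply connected compact $3$-Sasakian manifold of dimension seven is formal exactly when $b_2\leq 1$. We give a short proof with differential forms on the manifold itself. It uses Cartan's formula, averaging, Stokes' theorem and Poincar\'e duality, and it needs no orbifolds, models of fibrations or $s$-formality.
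\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $3$-Sasakian manifold is a Riemannian manifold $(N,g)$ whose metric cone is hyperk\"ahler. Each of the three complex structures of the cone makes $N$ a Sasakian manifold, and the three Reeb vector fields span a Lie algebra isomorphic to $\mathfrak{su}(2)$.

Compact K\"ahler manifolds are formal \cite{DGMS}, but simply connected compact Sasakian manifolds can fail to be so, already in dimension $7$ \cite{BFMT}. For compact $3$-Sasakian manifolds of this dimension, Galicki and Salamon \cite{GS} showed that $b_3=0$, while Boyer, Galicki, Mann and Rees \cite{BGMR} found examples with arbitrary $b_2$. The question of their formality was settled by Fern\'andez, Ivanov and Mu\~noz \cite{FIM}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{FIM}]\label{th:main}
A simply connected compact $3$-Sasakian manifold $N$ of dimension $7$ is formal if and only if $b_2(N)\leq 1$.
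\end{theorem}

The proof in \cite{FIM} rests on the structure theorem \cite{BG} which presents $N$ as an orbifold bundle over a quaternionic K\"ahler orbifold $\mathcal O$. This bundle is treated as a rational fibration, and the theory of models of fibrations yields a model of $N$. A non-zero Massey product is then found from the intersection form of $\mathcal O$. The $s$-formality theorem of \cite{FM} is used twice: for $N$ when $b_2\leq 1$, and in an orbifold version for $\mathcal O$. Later, Zhou \cite{Zhou} obtained a related non-formality theorem for sphere bundles over formal manifolds with Euler class of top degree, using the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}.

We use none of these results, and we never form the quotient $\mathcal O$. As in \cite{FIM}, the obstruction is a triple Massey product of classes of degree $2$. The new point is how it is detected. Contraction with the three Reeb fields maps exact invariant forms to exact forms, and it maps our Massey product to a non-trivial linear combination of two independent classes. The same contraction shows in a few lines that $b_3=0$. This makes the case $b_2\leq1$ immediate.

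The tools themselves are classical. The contraction is the infinitesimal form of integration along the orbits, and Lemma \ref{lem:I} is a piece of the Gysin sequence of an $S^3$-action (see \cite{GHV,RS}). The $3$-form of Lemma \ref{lem:sigma} is a Chern--Simons form \cite{CS}, familiar in $3$-Sasakian geometry from \cite{GS}. The conclusions of Proposition \ref{prop:b3} are known from the harmonic theory of \cite{Ta,GS}. We prove all three statements directly.

\section{Formal manifolds and Massey products}\label{sec:formal}

Manifolds are connected, cohomology has real coefficients, and DGA means commutative differential graded algebra. A \emph{minimal model} of a manifold $M$ is a minimal DGA $\mathcal M$ with a quasi-isomorphism $\rho\colon\mathcal M\to(\Omega^*(M),d)$. The manifold is \emph{formal} if there is also a morphism $\psi\colon \mathcal M\to (H^*(\mathcal M),0)$ which induces the identity in cohomology \cite{DGMS}.

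\begin{lemma}\label{lem:formal}
A compact oriented $7$-manifold $M$ with $b_1=b_3=0$ and $b_2\leq 1$ is formal.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $b_4=b_6=0$ and $b_5=b_2$. If $b_2=0$, a volume form spans $H^{>0}(M)$. So the minimal model is an exterior algebra on one closed generator of degree $7$, and it equals its own cohomology.

If $b_2=1$, choose closed forms $\alpha$ and $\theta$, of degrees $2$ and $5$, with $\int_M\alpha\wedge\theta\neq0$. The classes of $1,\alpha,\theta,\alpha\wedge\theta$ form a basis of $H^*(M)$, and $\alpha\wedge\alpha=d\chi$ for some $3$-form $\chi$. Consider the minimal DGA
$$
\mathcal M={\textstyle\bigwedge}(a,x,u),\qquad |a|=2,\ |x|=3,\ |u|=5,\qquad da=du=0,\quad dx=a^2 .
$$
Since $d(a^nx)=a^{n+2}$ and $d(a^nxu)=a^{n+2}u$, the classes of $1,a,u,au$ form a basis of $H^*(\mathcal M)$. Hence we can define $\rho$ by $(a,x,u)\mapsto(\alpha,\chi,\theta)$ and $\psi$ by $(a,x,u)\mapsto([a],0,[u])$.
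\end{proof}

For the converse we need the standard obstruction to formality \cite{DGMS}. Suppose that $H^3(M)=0$, and let $\alpha,\beta,\alpha'$ be closed $2$-forms with $\alpha\wedge\beta=dx$ and $\beta\wedge\alpha'=dy$. The \emph{triple Massey product}
\begin{equation}\label{eq:massey}
\langle[\alpha],[\beta],[\alpha']\rangle=[\alpha\wedge y-x\wedge\alpha']\in H^5(M)
\end{equation}
depends only on the three classes, as its indeterminacy $[\alpha]H^3(M)+[\alpha']H^3(M)$ is zero. The definition makes sense in any DGA with $H^3=0$. It is preserved by quasi-isomorphisms, and it gives zero when $d=0$. Therefore \emph{if $M$ is formal, the product \eqref{eq:massey} vanishes}.

\section{Formality of $3$-Sasakian $7$-manifolds}\label{sec:main}

Let $(N,g)$ be a simply connected compact $3$-Sasakian manifold of dimension $7$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We use only the following basic properties of the structure (see \cite[Chapter 13]{BG}). The Reeb fields $\xi_1,\xi_2,\xi_3$ are orthonormal Killing fields with $[\xi_i,\xi_j]=2\xi_k$, and the $\eta_s=g(\xi_s,\cdot)$ are contact forms. Write $\iota_s$ and $L_s=d\iota_s+\iota_sd$ for the contraction and the Lie derivative along $\xi_s$. Then
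\begin{equation}\label{eq:rules}
\begin{aligned}
{}[L_i,\iota_j]&=-[L_j,\iota_i]=2\iota_k, &\qquad [L_i,\iota_i]&=0,\\
L_i\eta_j&=-L_j\eta_i=2\eta_k, & L_i\eta_i&=0 .
\end{aligned}
\end{equation}

A form is \emph{invariant} if every $L_s$ annihilates it, and \emph{horizontal} if every $\iota_s$ does. Closed horizontal forms are invariant, and horizontal forms of degree greater than $4$ vanish. As $N$ is compact, the Reeb fields generate an action of the compact connected group $\SU(2)$. By averaging over it \cite{CE}, every cohomology class has an invariant representative, and every exact invariant form has an invariant primitive.

Our main tool is the operator
$$
I=\iota_3\iota_2\iota_1\colon\Omega^p(N)\longrightarrow\Omega^{p-3}(N).
$$
Its values are horizontal, and $I(\gamma\wedge h)=I\gamma\wedge h$ whenever $h$ is horizontal.

\begin{lemma}\label{lem:I}
Let $\gamma$ be an invariant form. Then:
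\begin{enumerate}
\item[i)] $dI\gamma=-Id\gamma$.
\item[ii)] If $d\gamma=0$ and $I\gamma=0$, then $\gamma$ is cohomologous to a horizontal form.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_k=\iota_j\iota_i\gamma$, so that $\iota_k\mu_k=I\gamma$. By \eqref{eq:rules}, the $\mu_s$ transform like the $\eta_s$, that is, $L_i\mu_j=-L_j\mu_i=2\mu_k$ and $L_i\mu_i=0$. Hence $\tau=\sum_s\eta_s\wedge\mu_s$ is invariant. Moreover,
$$
d\mu_k=L_j\iota_i\gamma-\iota_j\,d\iota_i\gamma=-2\iota_k\gamma+\iota_j\iota_i\,d\gamma .
$$
This gives $dI\gamma=L_3\mu_3-\iota_3d\mu_3=-Id\gamma$, which is i). In case ii) the $\mu_s$ are horizontal, so $\iota_k\tau=\mu_k$. Then $\iota_kd\tau=-d\mu_k=2\iota_k\gamma$, and $\gamma-\frac12d\tau$ is horizontal.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a $3$-form $\sigma$ on $N$ such that $I\sigma=1$, the form $d\sigma$ is horizontal, and $v=\int_N\sigma\wedge d\sigma\neq0$.
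\end{lemma}

\begin{proof}
Since $\iota_sd\eta_k=L_s\eta_k$, the forms $F_k=d\eta_k+2\eta_i\wedge\eta_j$ are horizontal by \eqref{eq:rules}. Put $\nu=\eta_1\wedge\eta_2\wedge\eta_3$ and
$$
\sigma=\nu-\tfrac12\sum_k\eta_k\wedge F_k=-\tfrac12\Big(\sum_k\eta_k\wedge d\eta_k+4\nu\Big).
$$
The first expression gives $I\sigma=1$. The second gives
$$
d\sigma=-\tfrac12\sum_k\big((d\eta_k)^2+4\,d\eta_k\wedge\eta_i\wedge\eta_j\big)=-\tfrac12\sum_kF_k^2,
$$
which is horizontal. As horizontal $6$-forms vanish, $\eta_k\wedge(d\eta_k)^3=-6\,\nu\wedge F_k^2$ and
$$
\sigma\wedge d\sigma=\nu\wedge d\sigma=\tfrac1{12}\sum_k\eta_k\wedge(d\eta_k)^3 .
$$
Each summand is a volume form. The three have the same integral, because the flow of $\xi_k$ rotates $\eta_i$ into $\eta_j$. So $v\neq0$.
\end{proof}

We record two consequences. First, if $h$ is horizontal and $\deg\gamma+\deg h=7$, then
\begin{equation}\label{eq:top}
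\gamma\wedge h=\sigma\wedge I\gamma\wedge h .
\end{equation}
Indeed, $I$ sends both sides to $I\gamma\wedge h$, and it is injective on forms of top degree. Second, let $x$ be an invariant $3$-form with $dx$ horizontal. By Lemma \ref{lem:I}\,i) the function $Ix$ is \emph{constant}, so Stokes' theorem and \eqref{eq:top} give
\begin{equation}\label{eq:key}
\int_N\sigma\wedge dx=\int_Nx\wedge d\sigma=v\cdot Ix .
\end{equation}

\begin{proposition}\label{prop:b3}
Every class in $H^2(N)$ has a horizontal representative, and $H^3(N)=H^4(N)=0$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a closed invariant form of degree $2$ or $3$. Then $I\gamma=0$, for degree reasons in the first case and by \eqref{eq:key} in the second. By Lemma \ref{lem:I}\,ii), all classes of these two degrees have horizontal representatives.

Now let $\gamma$ be a closed horizontal $3$-form and $\theta$ a closed invariant $4$-form. The $1$-form $I\theta$ is closed, so $I\theta=df$ because $b_1(N)=0$. The horizontal $7$-form $d\sigma\wedge\gamma$ vanishes, and \eqref{eq:top} gives
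$$
\theta\wedge\gamma=\sigma\wedge df\wedge\gamma=-d(f\sigma\wedge\gamma).
$$
Thus the Poincar\'e pairing between $H^4(N)$ and $H^3(N)$ is zero, and both spaces vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $b_2(N)\leq1$, then $N$ is formal by Proposition \ref{prop:b3} and Lemma \ref{lem:formal}.

Suppose that $b_2(N)\geq2$. Take closed horizontal $2$-forms $\alpha,\alpha'$ whose classes are linearly independent. By Poincar\'e duality there is a closed invariant $5$-form $\theta$ with $\int_N\theta\wedge\alpha\neq0$. Then $\beta=I\theta$ is a closed horizontal $2$-form. Since $H^4(N)=0$, there are invariant $3$-forms $x,y$ with
$$
dx=\alpha\wedge\beta,\qquad dy=\beta\wedge\alpha' .
$$
Both differentials are horizontal, so $Ix$ and $Iy$ are constants. By \eqref{eq:key} and \eqref{eq:top},
$$
v\cdot Ix=\int_N\sigma\wedge I\theta\wedge\alpha=\int_N\theta\wedge\alpha\neq0 .
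$$
The Massey product $\langle[\alpha],[\beta],[\alpha']\rangle$ is represented by the invariant form $m=\alpha\wedge y-x\wedge\alpha'$, and
$$
Im=(Iy)\,\alpha-(Ix)\,\alpha' .
$$
This form is not exact, because $Ix\neq0$ and $[\alpha],[\alpha']$ are independent. If $m$ were exact, it would have an invariant primitive $w$, and $Im=-dIw$ would be exact. Hence the Massey product is non-zero, and $N$ is not formal.
\end{proof}

\begin{remark}
Simple connectivity was used only through $b_1(N)=0$. This holds for every compact $3$-Sasakian manifold by Myers' theorem, since the metric is Einstein with positive scalar curvature \cite{BG}. So the proof applies to all compact $3$-Sasakian $7$-manifolds.
\end{remark}

\end{document}
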